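\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\DO}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aw}{A^2_{\gamma}}
\newcommand{\Bw}{B_{\gamma}}
\newcommand{\dVw}{dV_{\gamma}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Brown--Halmos theorems on the ball]
{A short proof of the Brown--Halmos theorems for the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Tikaradze determined when a finite sum of products of two Toeplitz
operators with bounded pluriharmonic symbols, on a weighted Bergman space of
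the unit ball, differs by a finite rank operator from a Toeplitz operator with
a smooth bounded symbol. We give a short and self-contained proof of their
theorem. It consists of an identity for the logarithmic kernel, a determinant
argument and a test against a peak function. As a by-product, the required
order of smoothness drops from $2N+2+2\gamma$ to $2\gamma$, where $N$ is the
dimension and $\gamma$ is the weight.
\end{abstract}

\maketitle

\section{Introduction and main results}

Brown and Halmos \cite{BH} proved that on the Hardy space of the disc, the
product $T_{\phi}T_{\psi}$ is a Toeplitz operator only when $\bar\phi$ or
$\psi$ is holomorphic. They also found all commuting pairs of Toeplitz
operators. On Bergman spaces such statements fail for general symbols, and much
work has gone into recovering them for harmonic and pluriharmonic ones.

For the disc, the commuting problem with harmonic symbols was solved by Axler
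and \v{C}u\v{c}kovi\'{c} \cite{AxC}, and the product problem by Ahern and
\v{C}u\v{c}kovi\'{c} \cite{AC} and Ahern \cite{A}. Finite rank versions are due
to Guo, Sun and Zheng \cite{GSZ}. For the ball, Zheng \cite{Zh} treated
commuting operators with pluriharmonic symbols. Zero products with harmonic
symbols, under continuity assumptions at the boundary, were studied by Choe and
Koo \cite{CK} and recently by Wang and Zhao \cite{WZ}. Le and Tikaradze
\cite{LT} obtained a single theorem from which the product, zero product and
finite rank commutator theorems for pluriharmonic symbols on the ball all
follow. Our purpose is to give a simpler proof of that theorem.

We fix integers $N\geq1$ and $\gamma\geq0$ and put
\[m=N+1+\gamma.\]
Let $\dVw$ be the probability measure on the unit ball $\B_N\subset\C^N$ with
density proportional to $(1-|z|^2)^{\gamma}$, and let $L^p_{\gamma}$ be its
Lebesgue spaces. The holomorphic functions in $L^2_{\gamma}$ form the Bergman
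space $\Aw$, whose reproducing kernel and normalized kernel are
\[K_z(\xi)=(1-\inner{\xi}{z})^{-m},\qquad k_z=(1-|z|^2)^{m/2}K_z.\]
With $P$ the orthogonal projection onto $\Aw$, the Toeplitz operator with
bounded symbol $\phi$ is $T_{\phi}f=P(\phi f)$. For $x,y\in\Aw$ we set
$(x\otimes y)f=\inner{f}{y}x$.

\begin{theorem}[{Le--Tikaradze \cite[Theorem~1.1]{LT}}]\label{T:BH}
For $1\leq j\leq n$, let $\phi_j=f_j+\bar g_j$ and $\psi_j=u_j+\bar v_j$ be
bounded functions on $\B_N$, with $f_j,g_j,u_j,v_j$ holomorphic. Suppose that
$h\in C^{2m}(\B_N)$ is bounded and that $x_{\ell},y_{\ell}\in\Aw$ for
$1\leq\ell\leq r$. The identity
\begin{equation}\label{E:operator}
\sum_{j=1}^{n}T_{\phi_j}T_{\psi_j}=T_h+\sum_{\ell=1}^{r}x_{\ell}\otimes y_{\ell}
\end{equation}
holds exactly when $h-\sum_{j=1}^{n}\bar g_ju_j$ is pluriharmonic and
\begin{equation}\label{E:symbol}
\sum_{j=1}^{n}\phi_j\psi_j=h+(1-|z|^2)^{m}\sum_{\ell=1}^{r}x_{\ell}\bar y_{\ell}.
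\end{equation}
\end{theorem}

As usual, one passes from operators to functions by the Berezin transform. For
a bounded operator $S$ on $\Aw$ and a function $u\in L^1_{\gamma}$, it is given
by
\[\Bw(S)(z)=\inner{Sk_z}{k_z},\qquad \Bw(u)(z)=\int_{\B_N}u\,|k_z|^2\,\dVw.\]
We use two standard properties. First, $\Bw$ is injective, both on operators
and on $L^1_{\gamma}$. (The Taylor coefficients of $(1-|z|^2)^{-m}\Bw(\cdot)$
are nonzero multiples of the matrix entries of $S$, or of the moments of $u$.)
Second, by the mean value property, $\Bw$ fixes the pluriharmonic functions in
$L^1_{\gamma}$.

A function has \emph{finite rank} if it is a finite sum $\sum_jF_j\bar G_j$
with $F_j,G_j$ holomorphic on $\B_N$. Its Taylor coefficients at the origin
then form a matrix of finite rank. The difficulty of Theorem~\ref{T:BH} lies in
the next statement, which is part of \cite[Theorem~1.4]{LT}.

\begin{theorem}\label{T:Berezin}
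A function $u\in C^{2m}(\B_N)\cap L^{2m}_{\gamma}$ whose Berezin transform has
finite rank is pluriharmonic.
\end{theorem}

Rao \cite{R} had the idea of attaching to $u$ a distribution with a finite rank
moment matrix, and Le and Tikaradze carried it over to the ball. They apply
radial derivatives to $\Bw(u)$, quote Theorem~\ref{T:support} below, and
integrate back to an explicit rational formula for $\Bw(u)$. They then exclude
poles on the sphere by means of complexification, the $L^p$-boundedness of $P$
and an integrability lemma for rational functions. This describes all finite
rank Berezin transforms of integrable functions, which is more than
Theorem~\ref{T:BH} needs, and we do not reprove that description.

We keep their distribution, written $\F_u$ below, and show directly that it is
zero. The starting point is the formula
\[\Bw(u)(z)=\text{(a pluriharmonic function of $z$)}
+\F_u\big(|\log(1-\inner{\cdot}{z})|^2\big),\]
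which takes a few lines to verify and leaves nothing to be integrated back. It
shows that the moment matrix of $\F_u$ has finite rank, so that the support of
$\F_u$ is finite. Smoothness of $u$ keeps the support out of the open ball, and
one peak function keeps it off the sphere. No result of \cite{LT} is used.
Besides the properties of $\Bw$ above, we rely only on textbook facts about
distributions and on the Forelli--Rudin estimate. The proof ends in
Section~\ref{S:BH}. Section~\ref{S:smooth} is a supplement in which $C^{2m}$ is
relaxed to $C^{2\gamma}$.

The finiteness of the support comes from the following theorem, for which we
also give a new proof. For measures it is due to Luecking \cite{Lue} when
$N=1$, and to Choe \cite{Ch} and Rozenblum and Shirokov \cite{RS} in general.

\begin{theorem}[{Alexandrov--Rozenblum \cite[Theorem~4.1]{AlR}}]\label{T:support}
If $\F$ is a distribution on $\C^N$ with compact support and the matrix
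$[\F(\xi^{\alpha}\bar\xi^{\beta})]_{\alpha,\beta}$ has rank less than $d$, then
the support of $\F$ has fewer than $d$ points.
\end{theorem}

The proof in \cite{AlR} reduces this to Luecking's theorem by repeatedly
solving $\bar\partial$-equations in Sobolev spaces and by an induction on $N$.
That route was taken because Luecking's density lemma for symmetric functions
is false in the $C^{\infty}$ topology \cite[Section~3]{AlR}. We observe that
density is needed only away from the zeros of the Vandermonde determinant,
where it holds. Luecking's determinant argument then applies directly to
distributions, in every dimension.

\section{Some results on the radial derivative and distributions}

Let $E=\sum_i\xi_i\,\partial/\partial\xi_i$ be the radial derivative, and write
$\partial^{\alpha}$ for holomorphic derivatives in $\xi$. For $|\alpha|\leq m$,
define real numbers $c_{\alpha}$ and operators $D_{\alpha}$ by
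\[(1-|z|^2)^m=\sum_{|\alpha|\leq m}c_{\alpha}|z^{\alpha}|^2,\qquad
D_{\alpha}=\frac{1}{(m-1)!}\Big(\prod_{j=|\alpha|}^{m-1}(E+j)\Big)\partial^{\alpha}.\]
Each $D_{\alpha}$ has order $m$ and annihilates constants. With
$\bar D_{\alpha}\phi=\overline{D_{\alpha}\bar\phi}$, put
\[\DO=\sum_{|\alpha|\leq m}c_{\alpha}D_{\alpha}\bar D_{\alpha}.\]
This operator has order $2m$, has polynomial coefficients and commutes with
complex conjugation. For holomorphic $p$ and $q$,
\begin{equation}\label{E:product}
\DO(p\bar q)=\sum_{|\alpha|\leq m}c_{\alpha}\,D_{\alpha}p\;\overline{D_{\alpha}q},
\qquad\text{in particular}\qquad \DO p=\DO\bar q=0.
\end{equation}

\begin{lemma}\label{L:log}
For $z\in\B_N$, let $L_z(\xi)=-\log(1-\inner{\xi}{z})$. Then on
$\overline{\B}_N$,
\begin{equation}\label{E:log}
\DO(|L_z|^2)=|k_z|^2-K_z-\overline{K_z}+1.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=\inner{\xi}{z}$. We have $(E+j)(1-s)^{-j}=j(1-s)^{-j-1}$, as well as
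\[EL_z=(1-s)^{-1}-1,\qquad
\partial^{\alpha}L_z=(|\alpha|-1)!\,\bar z^{\alpha}(1-s)^{-|\alpha|}
\quad(\alpha\neq0).\]
Hence $D_0L_z=K_z-1$, and $D_{\alpha}L_z=\bar z^{\alpha}K_z$ for $\alpha\neq0$.
Since $c_0=1$, \eqref{E:product} gives
\[\DO(|L_z|^2)=|K_z-1|^2+\big((1-|z|^2)^m-1\big)|K_z|^2,\]
which is \eqref{E:log}.
\end{proof}

\begin{remark}
Applying $E_z\bar E_z$ to \eqref{E:log} recovers the first identity of
\cite[Lemma~2.1]{LT}. Thus $\DO$ is the operator of \cite[Section~3]{LT}, where
it is written as a product of $m$ second order factors. The form
\eqref{E:product} shows at once that only $m$ derivatives fall on $p$, and this
is what the boundary estimate will use.
\end{remark}

We need the following standard facts; see \cite[Sections~2.3 and~5.1]{Hor}.

\begin{enumerate}[(1)]
\item A compactly supported distribution $\F$ acts on all functions that are
smooth near its support. It is continuous on $C^{\infty}(\C^N)$, in which the
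polynomials in $\xi,\bar\xi$ are dense by the Weierstrass theorem.

\item The tensor power $\F^{\otimes d}$ is a compactly supported distribution
on $(\C^N)^d$. It takes the value $\prod_i\F(\phi_i)$ on
$\phi_1(\xi^1)\cdots\phi_d(\xi^d)$.

\item If the support of $\F$ is finite, then $\F=\sum_a\F^a$, where $a$ runs
over the support and $\F^a(\phi)$ is a finite linear combination of the numbers
$\partial^{\alpha}\bar\partial^{\beta}\phi(a)$. Choose a term with nonzero
coefficient and $|\alpha|+|\beta|$ maximal. We call
$M=(\xi-a)^{\alpha}(\bar\xi-\bar a)^{\beta}$ a \emph{leading monomial} of $\F$
at $a$. By the Leibniz rule there is a constant $c\neq0$ with
\begin{equation}\label{E:leading}
\F^a(M\phi)=c\,\phi(a)\qquad\text{for all $\phi$ smooth near $a$.}
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:support}]
Suppose that the support contains distinct points $a_1,\ldots,a_d$. After a
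linear change of variables, which preserves the rank, their first coordinates
are distinct. For $X=(\xi^1,\ldots,\xi^d)\in(\C^N)^d$, let $t_i$ be the first
coordinate of $\xi^i$ and put
\[V(X)=\prod_{i<j}(t_j-t_i),\qquad
\sigma(X)=\Big(\sum_{i=1}^{d}t_i^{k}\,\xi^i\Big)_{0\leq k<d}\in(\C^N)^d.\]

We begin with Luecking's computation. For holomorphic monomials
$p_1,\ldots,p_d$ and $q_1,\ldots,q_d$, expanding the determinants gives
\[\F^{\otimes d}\Big(\det[p_k(\xi^i)]\;\overline{\det[q_l(\xi^i)]}\Big)
=d!\,\det[\F(p_k\bar q_l)]=0.\]
Every holomorphic polynomial that is antisymmetric in $\xi^1,\ldots,\xi^d$ is a
linear combination of such determinants. This applies to
$V\cdot(p\circ\sigma)$ for any holomorphic polynomial $p$, because $\sigma$ is
symmetric. Therefore
\begin{equation}\label{E:vanish}
\F^{\otimes d}\big(|V|^2\cdot(Y\circ\sigma)\big)=0
\end{equation}
whenever $Y=p\bar q$ with $p,q$ holomorphic polynomials. By linearity and
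density, \eqref{E:vanish} holds for all $Y\in C^{\infty}((\C^N)^d)$.

The first coordinates of the $d$ vectors in $\sigma(X)$ are the first $d$ power
sums of $t_1,\ldots,t_d$, so they determine the $t_i$ up to order. If
$V(X)\neq0$, the $\xi^i$ are then found by solving a Vandermonde system. Hence
the fiber of $\sigma$ through such an $X$ consists of the permutations of $X$.
Also, the Jacobian matrix of $\sigma$ is block triangular, with determinant
$\pm d!\,V^N$.

Take open balls $U_i\ni a_i$ with disjoint projections on the first coordinate,
and let $U=U_1\times\cdots\times U_d$. By the previous paragraph, $\sigma$ is a
biholomorphism of $U$ onto an open set, and $\sigma^{-1}(\sigma(U))$ is the
disjoint union of the $d!$ permuted copies of $U$. Choose
$\chi_i\in C_0^{\infty}(U_i)$ with $\F(\chi_i)=1$, and define
$Y\in C_0^{\infty}(\sigma(U))$ by requiring
$|V|^2\cdot(Y\circ\sigma)=\prod_i\chi_i(\xi^i)$ on $U$. By symmetry,
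\[|V|^2\cdot(Y\circ\sigma)=\sum_{\pi\in S_d}\prod_{i=1}^{d}\chi_{\pi(i)}(\xi^i)
\qquad\text{on all of }(\C^N)^d.\]
Now \eqref{E:vanish} reads $d!=0$, a contradiction.
\end{proof}

\section{Finite rank Berezin transform}

For $u\in L^2_{\gamma}$, define a distribution supported in $\overline{\B}_N$
by
\[\F_u(\phi)=\int_{\B_N}u\,\DO\phi\;\dVw.\]
By \eqref{E:product}, it annihilates functions that are holomorphic or
antiholomorphic near $\overline{\B}_N$. Integrating \eqref{E:log} against $u$,
we get
\begin{equation}\label{E:decomposition}
\Bw(u)(z)=\Pi u(z)+\F_u(|L_z|^2),\qquad
\Pi u=Pu+\overline{P\bar u}-\int_{\B_N}u\,\dVw.
\end{equation}
Here $\Pi u$ is pluriharmonic and lies in $L^2_{\gamma}$.

\begin{proposition}\label{P:finite}
If $u\in L^2_{\gamma}$ and $\Bw(u)$ has finite rank, then the support of $\F_u$
is finite.
\end{proposition}

\begin{proof}
We have $L_z(\xi)=\sum_{\alpha\neq0}b_{\alpha}\bar z^{\alpha}\xi^{\alpha}$ with
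$b_{\alpha}=(|\alpha|-1)!/\alpha!\neq0$. For small $z$ the series converges
absolutely and uniformly near $\overline{\B}_N$, together with all
$\xi$-derivatives. So by \eqref{E:decomposition},
\[\Bw(u)(z)-\Pi u(z)=\sum_{\alpha,\beta\neq0}b_{\alpha}b_{\beta}\,
\F_u(\xi^{\alpha}\bar\xi^{\beta})\,\bar z^{\alpha}z^{\beta}.\]
The left side has finite rank, and the moments with $\alpha=0$ or $\beta=0$
vanish. Thus $[\F_u(\xi^{\alpha}\bar\xi^{\beta})]$ has finite rank, and
Theorem~\ref{T:support} applies.
\end{proof}

\begin{proposition}\label{P:boundary}
If $u\in L^{2m}_{\gamma}$ and the support of $\F_u$ is finite, then this
support does not meet $\partial\B_N$.
\end{proposition}

\begin{proof}
Suppose that $\zeta\in\partial\B_N$ is in the support. Let $p\bar q$ be a
leading monomial at $\zeta$, where $p=(\xi-\zeta)^{\alpha}$ and
$q=(\xi-\zeta)^{\beta}$. Replacing $u$ by $\bar u$ interchanges $\alpha$ and
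$\beta$, so we may assume $|\alpha|\geq|\beta|$. For $0<r<1$, put
\[\rho_r(\xi)=1-r\inner{\xi}{\zeta},\qquad \omega_r=\frac{1-r}{\rho_r}.\]
Then $\omega_r$ is holomorphic near $\overline{\B}_N$, $\omega_r(\zeta)=1$, and
\begin{equation}\label{E:peak}
|\partial^{\nu}\omega_r|\leq|\nu|!\,(1-r)\,|\rho_r|^{-|\nu|-1}.
\end{equation}
As $r\to1$, the right side tends to zero at each point of
$\overline{\B}_N\setminus\{\zeta\}$. Hence \eqref{E:leading} gives
\begin{equation}\label{E:limit}
\lim_{r\to1}\F_u(p\,\omega_r\,\bar q)=c\neq0.
\end{equation}

If $\alpha=0$, then $\beta=0$ and $p\,\omega_r\,\bar q=\omega_r$ is annihilated
by $\F_u$, contrary to \eqref{E:limit}. So $p(\zeta)=0$. On $\overline{\B}_N$ we
have $1-r\leq|\rho_r|\leq2$ and therefore
\[|\xi-\zeta|^2\leq2|1-\inner{\xi}{\zeta}|\leq4|\rho_r|,\qquad
|p|\leq C|\rho_r|^{1/2},\]
where $C$ denotes constants independent of $r$. By \eqref{E:product},
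\eqref{E:peak} and the Leibniz rule,
\[|\DO(p\,\omega_r\,\bar q)|\leq C\sum_{|\nu|\leq m}|\partial^{\nu}(p\,\omega_r)|
\leq C(1-r)\Big(\frac{|p|}{|\rho_r|^{m+1}}+\frac{1}{|\rho_r|^{m}}\Big)\leq CG_r,\]
where $G_r=(1-r)|\rho_r|^{-m-1/2}$.

The Forelli--Rudin estimate \cite[Proposition~1.4.10]{Ru} states that
\[\int_{\B_N}|\rho_r|^{-m-t}\,\dVw\leq C_t(1-r)^{-t}\qquad(t>0).\]
With $t=1/2$, it shows that $G_r\to0$ in $L^1_{\gamma}$. The exponent
$t=2m/(2m-1)$ conjugate to $2m$ satisfies $(m+\frac12)t=m+t$, so the estimate
also shows that $G_r$ is bounded in $L^t_{\gamma}$. Writing $u$ as a bounded
function plus a function of small $L^{2m}_{\gamma}$-norm, we conclude that
$\int|u|G_r\,\dVw\to0$. This again contradicts \eqref{E:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Berezin}]
By the two propositions, $\F_u$ is supported on a finite subset of $\B_N$. Since
$u\in C^{2m}(\B_N)$, integration by parts shows that on $\B_N$ the distribution
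$\F_u$ is a continuous function. Hence $\F_u=0$. Now \eqref{E:decomposition}
gives $\Bw(u)=\Pi u=\Bw(\Pi u)$, and so $u=\Pi u$.
\end{proof}

\section{Brown--Halmos type results}\label{S:BH}

The passage to Theorem~\ref{T:BH} is the standard one, as in \cite{AC,LT}. We
include it for completeness.

\begin{lemma}\label{L:product}
Let $\phi=f+\bar g$ and $\psi=u+\bar v$ be bounded, with $f,g,u,v$ holomorphic.
Then these four functions lie in $L^p_{\gamma}$ for all $p<\infty$, and
\[\Bw(T_{\phi}T_{\psi})=\phi\psi-\bar gu+\Bw(\bar gu).\]
\end{lemma}

\begin{proof}
The gradient estimate for bounded harmonic functions gives
$|\partial f/\partial z_i|=|\partial\phi/\partial z_i|\leq C/(1-|z|)$. Thus
$|f|\leq C\log(2/(1-|z|))$, and likewise for $g,u,v$. This proves the first
claim. Next,
$P(\bar vK_z)(w)=\overline{\inner{vK_w}{K_z}}=\overline{v(z)}K_z(w)$, and the
same holds for $f$. Therefore
\[T_{\psi}k_z=\big(u+\overline{v(z)}\big)k_z,\qquad
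T_{\phi}^{*}k_z=\big(g+\overline{f(z)}\big)k_z.\]
The inner product of these two vectors is the value at $z$ of
$\Bw(\bar gu)+fu+\bar g\bar v+f\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BH}]
Put
\[U=\sum_{j=1}^{n}\bar g_ju_j-h,\qquad
R=\sum_{j=1}^{n}\phi_j\psi_j-h-(1-|z|^2)^m\sum_{\ell=1}^{r}x_{\ell}\bar y_{\ell}.\]
By Lemma~\ref{L:product}, $U\in C^{2m}(\B_N)\cap L^{2m}_{\gamma}$. We have
$\Bw(T_h)=\Bw(h)$ and $\Bw(x\otimes y)=(1-|z|^2)^mx\bar y$. So the same lemma
and the injectivity of $\Bw$ show that \eqref{E:operator} is equivalent to
\begin{equation}\label{E:equivalent}
\Bw(U)=U-R.
\end{equation}
If $U$ is pluriharmonic and $R=0$, then \eqref{E:equivalent} holds. Conversely,
assume \eqref{E:equivalent}. The function $h$ cancels in $U-R$ and $m$ is an
integer, so $U-R$ has finite rank. By Theorem~\ref{T:Berezin}, $U$ is
pluriharmonic. Then $\Bw(U)=U$, whence $R=0$, which is \eqref{E:symbol}.
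\end{proof}

\section{Smoothness of the symbol and examples}\label{S:smooth}

Smoothness was used only to remove interior points from the support of $\F_u$.
A scaling argument does this under a weaker assumption. In particular, on the
unweighted Bergman space it suffices that $h$ be bounded and continuous.

\begin{theorem}\label{T:sharp}
Theorems~\ref{T:BH} and~\ref{T:Berezin} remain true with $C^{2\gamma}(\B_N)$ in
place of $C^{2m}(\B_N)$.
\end{theorem}

\begin{proof}
Let $u\in C^{2\gamma}(\B_N)\cap L^{2m}_{\gamma}$, with $\Bw(u)$ of finite rank.
It is enough to prove that $\F_u=0$. By Propositions~\ref{P:finite}
and~\ref{P:boundary}, the support of $\F_u$ is a finite subset of $\B_N$.

Suppose that a leading monomial $M$ at a point $a$ of the support has degree
$\kappa\geq2$. Take $\chi\in C_0^{\infty}(\C^N)$ with $\chi(0)=1$, and set
$\phi_{\epsilon}(\xi)=M(\xi)\chi((\xi-a)/\epsilon)$. By \eqref{E:leading},
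$\F_u(\phi_{\epsilon})=c\neq0$ for small $\epsilon$. Let $u_0$ be the Taylor
polynomial of $u$ of degree $2\gamma$ at $a$. The support of $\phi_{\epsilon}$
has volume $O(\epsilon^{2N})$, and on it $u-u_0=o(\epsilon^{2\gamma})$ and
$\DO\phi_{\epsilon}=O(\epsilon^{\kappa-2m})$. Hence
\[\F_{u-u_0}(\phi_{\epsilon})=o(\epsilon^{2N+2\gamma+\kappa-2m})
=o(\epsilon^{\kappa-2}).\]
Also $\F_{u_0}(\phi_{\epsilon})\to0$, because $\F_{u_0}$ is a continuous
function on $\B_N$. Thus $c=0$, a contradiction.

Consequently $\F_u(\phi)$ depends only on the values and first derivatives of
$\phi$ at finitely many points. By Hermite interpolation, these can be matched
by $p+\bar q$ with $p,q$ holomorphic polynomials. So
$\F_u(\phi)=\F_u(p+\bar q)=0$.
\end{proof}

\begin{remark}
For $\gamma=0$ and $N\geq2$, continuity of $h$ cannot be dropped, by an example
in \cite[Section~5]{LT}. For $\gamma\geq1$ and any $N$, the class
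$C^{2\gamma}$ cannot be replaced by $C^{2\gamma-1}$. Indeed, let
\[W(s)=\Big(\frac{s}{1-s}\Big)^{\gamma}\int_s^1\frac{(1-t)^{\gamma}}{t^{\gamma+1}}\,dt,
\qquad h(z)=1-(N+\gamma)W(|z|^2).\]
The function $W$ is bounded, $W(0)=1/\gamma$, and $(1-s)^{\gamma}W(s)$ is a
polynomial plus a multiple of $s^{\gamma}\log s$. So $h$ is bounded and belongs
to $C^{2\gamma-1}(\B_N)$. By Fubini's theorem, for $k\geq0$,
\[\int_0^1W(s)\,s^{k+N-1}(1-s)^{\gamma}\,ds
=\frac{1}{k+N+\gamma}\int_0^1t^{k+N-1}(1-t)^{\gamma}\,dt.\]
Hence $T_h$ multiplies homogeneous polynomials of degree $k$ by
$k/(k+N+\gamma)$. On such polynomials
$T_{\bar z_i}=(k+N+\gamma)^{-1}\partial/\partial z_i$, and therefore
$\sum_{i=1}^{N}T_{z_i}T_{\bar z_i}=T_h$. But $h(0)=-N/\gamma$, so $h\neq|z|^2$
and \eqref{E:symbol} fails.
\end{remark}

\begin{thebibliography}{GSZ07}

\bibitem[Ahe04]{A}
P.~Ahern, \emph{On the range of the Berezin transform},
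J. Funct. Anal. \textbf{215} (2004), 206--216.

\bibitem[A\v{C}01]{AC}
P.~Ahern and \v{Z}.~\v{C}u\v{c}kovi\'{c}, \emph{A theorem of Brown--Halmos type
for Bergman space Toeplitz operators},
J. Funct. Anal. \textbf{187} (2001), 200--210.

\bibitem[AR09]{AlR}
A.~Alexandrov and G.~Rozenblum, \emph{Finite rank Toeplitz operators: some
extensions of D.~Luecking's theorem},
J. Funct. Anal. \textbf{256} (2009), 2291--2303.

\bibitem[A\v{C}91]{AxC}
S.~Axler and \v{Z}.~\v{C}u\v{c}kovi\'{c}, \emph{Commuting Toeplitz operators
with harmonic symbols},
Integral Equations Operator Theory \textbf{14} (1991), 1--12.

\bibitem[BH64]{BH}
A.~Brown and P.~R. Halmos, \emph{Algebraic properties of Toeplitz operators},
J. Reine Angew. Math. \textbf{213} (1964), 89--102.

\bibitem[Cho09]{Ch}
B.~R. Choe, \emph{On higher dimensional Luecking's theorem},
J. Math. Soc. Japan \textbf{61} (2009), 213--224.

\bibitem[CK06]{CK}
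B.~R. Choe and H.~Koo, \emph{Zero products of Toeplitz operators with harmonic
symbols}, J. Funct. Anal. \textbf{233} (2006), 307--334.

\bibitem[GSZ07]{GSZ}
K.~Guo, S.~Sun and D.~Zheng, \emph{Finite rank commutators and semicommutators
of Toeplitz operators with harmonic symbols},
Illinois J. Math. \textbf{51} (2007), 583--596.

\bibitem[H\"or03]{Hor}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
Springer, Berlin, 2003.

\bibitem[LT22]{LT}
T.~Le and A.~Tikaradze, \emph{A generalization of the Brown--Halmos theorems
for the unit ball}, Adv. Math. \textbf{404} (2022), 108411.

\bibitem[Lue08]{Lue}
D.~H. Luecking, \emph{Finite rank Toeplitz operators on the Bergman space},
Proc. Amer. Math. Soc. \textbf{136} (2008), 1717--1723.

\bibitem[Rao10]{R}
N.~V. Rao, \emph{Range of Berezin transform}, arXiv:1003.3939.

\bibitem[RS10]{RS}
G.~Rozenblum and N.~Shirokov, \emph{Finite rank Bergman--Toeplitz and
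Bargmann--Toeplitz operators in many dimensions},
Complex Anal. Oper. Theory \textbf{4} (2010), 767--775.

\bibitem[Rud80]{Ru}
W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$},
Springer, New York, 1980.

\bibitem[WZ26]{WZ}
J.~Wang and X.~Zhao, \emph{Zero products of Toeplitz operators with harmonic
symbols on the Bergman space of the unit ball}, arXiv:2610.26139.

\bibitem[Zhe98]{Zh}
D.~Zheng, \emph{Commuting Toeplitz operators with pluriharmonic symbols},
Trans. Amer. Math. Soc. \textbf{350} (1998), 1595--1618.

\end{thebibliography}

\end{document}
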